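# Anick's theorem from the logarithm of the identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anick proved that a free Hopf algebra up to homotopy, generated in the mild range of degrees, is isomorphic to a primitively generated chain Hopf algebra. We give a short proof on the chain level. A single explicit operator, taken from the series for $\log(1+t)$, produces both the new generators and the homotopy that makes them primitive.

## 1. Introduction

Fix a commutative ring $R$, an integer $q\ge1$, and $\rho\in\{2,3,\dots\}\cup\{\infty\}$ such that every positive integer less than $\rho$ is invertible in $R$. The main example is a subring of $\mathbb Q$ whose least non-invertible prime is $\rho$.

Chain algebras are non-negatively graded, connected ($A_0=R$) and augmented, and the Koszul sign rule is in force. We write $\mu$ for the product, $\varepsilon$ for the augmentation, $I$ for the identity map, $J$ for the projection onto $\bar A=A_{>0}$, and $\tau$ for the interchange of two tensor factors.

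A *homotopy* $F:f\simeq g$ between chain algebra maps is a linear map of degree $1$ such that
$$F(ab)=F(a)g(b)+(-1)^{|a|}f(a)F(b),\qquad dF+Fd=f-g.$$
A *diagonal* on $A$ is a chain algebra map $\psi:A\to A\otimes A$ with strict counit $\varepsilon$. Put $\bar\psi=(J\otimes J)\psi$, so that $\psi x=x\otimes1+1\otimes x+\bar\psi x$ for $x\in\bar A$. Such an $x$ is *primitive* if $\bar\psi x=0$.

The pair $(A,\psi)$ is a *Hopf algebra up to homotopy*, or *Hah*, if
$$(\psi\otimes I)\psi\simeq(I\otimes\psi)\psi\qquad\text{and}\qquad\tau\psi\simeq\psi.$$
A Hah morphism is a chain algebra map that commutes with the diagonals up to homotopy.

For a graded module $W$, let $\mathbb L(W)\subset TW$ be the Lie subalgebra generated by $W$. Let $\Delta_W:TW\to TW\otimes TW$ be the algebra map that makes $W$ primitive.

**Theorem 1 (Anick).** *Let $(A,\psi)$ be a Hah whose underlying algebra is a tensor algebra $TV$, with $V$ concentrated in degrees $q\le n<q\rho$. Then $A=TW$ for a graded submodule $W\cong V$ such that*
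$$dW\subset\mathbb L(W)\qquad\text{and}\qquad\psi\simeq\Delta_W.$$
*Thus the identity map is a Hah isomorphism from $(A,\psi)$ to the primitively generated chain Hopf algebra $(TW,d,\Delta_W)=U(\mathbb L(W),d)$.*

### Previous proofs

The theorem is due to Anick [A, Theorem 5.6]. Over $\mathbb Q$, Anick's correspondence between Hahs and differential graded Lie algebras is the key to Majewski's proof of the Baues–Lemaire conjecture [M].

Anick's proof constructs a partial inverse to the diagonal. Scott [S], who describes that proof as quite technical, gave another for $R\subset\mathbb Q$ and $\rho$ an odd prime. It is the simplest earlier argument I know. It uses the Milnor–Moore structure theory modulo $p$, the spectral sequence of the primitive filtration, the Bockstein spectral sequence, two nested $p$-adic approximations, and a finite type hypothesis.

### What is new

The contribution is the proof. It rests on one identity (Lemma 3),
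$$\Phi=\bar\psi\,s\Phi+s\,M\Phi.$$
Here $\Phi$ is the reduced diagonal of a generator, $M\Phi$ measures the failure of the interchange law on that generator, and $s$ is given by a closed formula. The identity follows in a few lines from the naturality of $s$ and the additivity of the logarithm.

The first term on the right is removed by changing the generator. The second is removed by a homotopy, obtained by applying $s$ to a homotopy for the interchange law.

The argument works directly over $R$. It needs no spectral sequence, no Poincaré–Birkhoff–Witt or Milnor–Moore theorem, no finiteness hypothesis, and no homology computation.

Sections 2–4 prove Theorem 1 for finite $\rho$, which contains the statement in [S]. Section 5 adds Scott's extension theorem, homotopy counits, and the case $\rho=\infty$. The standard facts about homotopies are proved in an appendix, so no proof depends on a citation.

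### Borrowed ideas

Using a partial inverse of the diagonal is Anick's idea. The convolution logarithm of the identity, or Eulerian idempotent, is a classical tool for strict Hopf algebras [P, R]. In characteristic zero it gives primitive generators for a connected cocommutative Hopf algebra that is free as an algebra; see [ABT]. Lemma 2 is the classical Dynkin–Specht–Wever argument. Pushing a homotopy through an equivariant operator, and the convergence argument of §5.3, are similar in spirit to [CPRW, §1].

## 2. Preliminaries

### Homotopies

Composing a homotopy with a chain algebra map on either side, or tensoring it with one, gives a homotopy. For maps out of a chain algebra $(TV,d)$ we use two standard facts.

- **(H1)** Given a chain algebra map $f:TV\to C$ and a linear map $h:V\to C$ of degree $1$, there are a unique chain algebra map $g$ and a unique homotopy $H:f\simeq g$ with $H|_V=h$.
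- **(H2)** Homotopy is an equivalence relation.

In particular, a diagonal on $TV$ that is homotopic to a Hah diagonal is again a Hah diagonal.

If $F:f\simeq g$, and $f$ and $g$ agree on $a$ and on $b$, then the product rule gives
$$F[a,b]=[Fa,fb]+(-1)^{|a|}[fa,Fb].\tag{1}$$

### Primitive elements

**Lemma 2.** *If $V$ lies in degrees $\ge q$, then every $\Delta_V$-primitive element of $TV$ of degree $<q\rho$ belongs to $\mathbb L(V)$.*

*Proof.* Define $\theta:TV\to\mathbb L(V)$ by $\theta(1)=0$ and $\theta(vw)=\varepsilon(w)v+[v,\theta w]$ for $v\in V$. Put $N=\mu(\theta\otimes I)\Delta_V$. If $\Delta_Vw=\sum w'\otimes w''$, then
$$N(vw)=\sum\bigl(\theta(vw')+(-1)^{|v||w'|}\theta(w')v\bigr)w''=vw+vN(w).$$
So $N$ is multiplication by $k$ on $V^{\otimes k}$. The word-length components of a primitive are primitive. A primitive $z\in V^{\otimes k}$ satisfies $kz=Nz=\theta z\in\mathbb L(V)$, and only lengths $1\le k<\rho$ occur in positive degrees $<q\rho$. ∎

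### The interchange law

Let $\psi$ be a diagonal on $A$, and put $\sigma=I\otimes\tau\otimes I$. The algebra $D=A\otimes A$ has the diagonal $\psi_D=\sigma(\psi\otimes\psi)$. Define chain maps $A\to D\otimes D$ by
$$\alpha=(\psi\otimes\psi)\psi,\qquad \kappa=\sigma\alpha-\alpha=\psi_D\psi-(\psi\otimes\psi)\psi.$$
Thus $\kappa=0$ exactly when $\psi:A\to D$ preserves diagonals.

Put $\beta=(I\otimes I\otimes\psi)(I\otimes\psi)\psi$ and $\gamma=(I\otimes\psi\otimes I)(I\otimes\psi)\psi$. In a Hah $(TV,\psi)$, homotopy coassociativity gives $\alpha\simeq\beta\simeq\gamma$, and homotopy cocommutativity gives $\sigma\gamma\simeq\gamma$. Hence there is a homotopy
$$F:\sigma\alpha\simeq\alpha,\qquad dF+Fd=\kappa.\tag{2}$$
The same argument with equalities shows that $\kappa=0$ in any cocommutative chain Hopf algebra.

For $\Phi\in\bar A\otimes\bar A$ define
$$M\Phi=(\sigma-I)\bigl(\Phi\otimes1_D+1_D\otimes\Phi+(\psi\otimes\psi)\Phi\bigr).$$
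If $x\in\bar A$ and $\Phi=\bar\psi x$, then $\alpha x$ is the expression in the large parentheses plus one copy of $x$ in each of the four tensor positions. The sum of these four copies is fixed by $\sigma$. Therefore
$$\kappa x=M\bar\psi x\qquad(x\in\bar A).\tag{3}$$

## 3. The identity

Let $C$ be any chain algebra with a diagonal $\psi$, not necessarily coassociative. Put $J_1=J$ and $J_{k+1}=\mu(J\otimes J_k)\psi$, and define
$$s_C=\sum_{2\le k<\rho}\frac{(-1)^k}{k}\,\mu(J\otimes J_{k-1})\;:\;C\otimes C\longrightarrow\bar C.$$
Since $J_k$ takes values in $\bar C^{\,k}$, the sum is finite in each degree even when $\rho=\infty$. The operator has three properties.

- **(S1)** It is a chain map, and it vanishes on $C\otimes1$ and $1\otimes C$.
- **(S2)** If a chain algebra map $f:C\to C'$ preserves diagonals strictly, then $s_{C'}(f\otimes f)=fs_C$.
- **(S3)** If $p\in C$ is primitive, then $s_C[\psi p,z]=[p,s_Cz]$ for all $z\in C\otimes C$.

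The first two are immediate from the formula. For the third, put $\delta=[p,-]$. Then $[\psi p,-]=\delta\otimes I+I\otimes\delta$. With these actions on $C$ and $C\otimes C$, each of $\mu$, $\psi$ and $J$ commutes with $\delta$, and hence so does $s_C$.

**Lemma 3.** *Let $(B,\psi)$ be a cocommutative chain Hopf algebra with $\bar B$ in degrees $\ge q$. For every $\Phi\in\bar B\otimes\bar B$ of degree $<q\rho$,*
$$s_{B\otimes B}\,M\Phi=\Phi-\bar\psi\,s_B\Phi.$$

*Proof.* Write $E=B\otimes B$, and let $i_1,i_2:B\to E$ be the two inclusions. Expanding the definition of $M$ gives
$$M\Phi=\psi_E\Phi-\Phi\otimes1_E-1_E\otimes\Phi-(\psi\otimes\psi-i_1\otimes i_1-i_2\otimes i_2)\Phi.$$
The three maps $\psi,i_1,i_2:B\to E$ preserve diagonals. By (S1) and (S2),
$$s_EM\Phi=s_E\psi_E\Phi-(\psi-i_1-i_2)s_B\Phi=s_E\psi_E\Phi-\bar\psi s_B\Phi.$$
It remains to show that $s_E\psi_E\Phi=\Phi$.

Work in the associative algebra of degree-zero linear endomorphisms of $E$ under convolution, $f*g=\mu(f\otimes g)\psi_E$. Let $\ell(t)=\sum_{1\le k<\rho}(-1)^{k-1}t^k/k$ be the truncated series for $\log(1+t)$, and let $J_E$ be the projection onto $\bar E$. By definition,
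$$s_E\psi_E=J_E-\ell(J_E).$$
On $B$ put $u=I-J$, and set $X=J\otimes u$ and $Y=u\otimes J$. Then $X*Y=J\otimes J=Y*X$ and $J_E=X+Y+X*Y$.

A convolution monomial in $X,Y$ of total degree at least $\rho$ takes values in $\bar E^{\,\rho}$. This lies in degrees $\ge q\rho$, so the monomial kills $\Phi$. Modulo such monomials, additivity of the logarithm gives
$$\ell(X+Y+X*Y)\equiv\ell(X)+\ell(Y).$$
This congruence is valid over $R$, since it involves only denominators $k<\rho$. Finally, $\ell(X)=\ell(J)\otimes u$ and $\ell(Y)=u\otimes\ell(J)$ both kill $\bar B\otimes\bar B$. Hence $\ell(J_E)\Phi=0$, as required. ∎

## 4. Proof of the theorem

**Proposition 4.** *Let $(A,\psi)$ be a Hah with $A=TV$ and $V$ in degrees $\ge q$. Suppose that $n<q\rho$ and that $V_{<n}$ is primitive. After a change of the generators of degree $n$, there is a diagonal $\psi'\simeq\psi$ for which $V_{\le n}$ is primitive.*

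*Proof.* The subalgebra $B=T(V_{<n})$ is a cocommutative chain Hopf algebra, so $\kappa|_B=0$. Write $D=A\otimes A$. By (S2), $s_A$ and $s_D$ restrict to $s_B$ and $s_{B\otimes B}$.

**Step 1: the generators.** For $x\in V_n$ we have $\bar\psi x\in\bar B\otimes\bar B$ for degree reasons. Put
$$x'=x-s_A\bar\psi x.$$
Since $x'-x\in B$, replacing each $x\in V_n$ by $x'$ is an invertible change of free generators. Lemma 3, equation (3) and $\kappa|_B=0$ give
$$\bar\psi x'=s_DM\bar\psi x=s_D\kappa x=s_D\kappa x'.$$
From now on $V_n$ denotes the new module of generators. Then
$$\bar\psi v=s_D\kappa v\qquad(v\in V_{\le n}),\tag{4}$$
both sides being zero when $|v|<n$.

Apply $d$ to (4). Since $dv\in B$, we get $\bar\psi\,dv=s_D\kappa\,dv=0$. By Lemma 2,
$$dV_m\subset\mathbb L(V_{<m})\qquad(m\le n).\tag{5}$$

**Step 2: a linear homotopy.** Choose $F$ as in (2), write $P=J\otimes J$, and put
$$h=P\,s_D\,F\;:\;A\longrightarrow\bar A\otimes\bar A.$$
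The maps $P$ and $s_D$ commute with $d$, and $P$ fixes $\bar\psi v$. So (2) and (4) give
$$dhv+hdv=\bar\psi v\qquad(v\in V_{\le n}).\tag{6}$$

Every $a\in\mathbb L(V_{<n})$ is primitive. Hence $\psi a$ is primitive in $D$, and $\alpha a=\sigma\alpha a=\psi_D(\psi a)$. By (S3), $s_D[\alpha a,z]=[\psi a,s_Dz]$ for all $z\in D\otimes D$. The map $P$ also commutes with $[\psi a,-]$. Applying $Ps_D$ to (1) therefore gives
$$h[a,b]=[ha,\psi b]+(-1)^{|a|}[\psi a,hb]\qquad(a,b\in\mathbb L(V_{<n})).\tag{7}$$

**Step 3: the new diagonal.** By (H1) there is a homotopy $H:\psi\simeq\psi'$ with $H|_V=h|_V$. Since $\bar A\otimes\bar A$ is a differential ideal of $D$, both $H$ and $\psi-\psi'=dH+Hd$ take values in it. Thus $\psi'$ has strict counit $\varepsilon$.

We show by induction on $m\le n$ that $V_m$ is $\psi'$-primitive. If this holds below degree $m$, then $\psi'=\psi$ on $T(V_{<m})$. By (1) and (7), $H$ and $h$ obey the same bracket rule on $\mathbb L(V_{<m})$. They agree on generators, so they agree on all of $\mathbb L(V_{<m})$. For $v\in V_m$, equations (5) and (6) now give
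$$\psi'v=\psi v-dHv-Hdv=\psi v-dhv-hdv=\psi v-\bar\psi v=v\otimes1+1\otimes v.$$
This completes the induction. ∎

**Proof of Theorem 1 for finite $\rho$.** Apply Proposition 4 for $n=q,q+1,\dots,q\rho-1$. Its hypothesis on $V_{<n}$ is vacuous for $n=q$, and each new diagonal is again a Hah diagonal. We end with a module $W\cong V$ of free generators and with the diagonal $\Delta_W$. By (H2), $\psi\simeq\Delta_W$, and by (5), $dW\subset\mathbb L(W)$. ∎

## 5. Complements

### 5.1. Scott's extension theorem

Lemma 3 also gives [S, Theorem 1.1], without the hypotheses of finite type and $R$-freeness made there. Note that a primitively generated Hopf algebra is cocommutative.

**Corollary 5.** *Let $B$ be a cocommutative chain Hopf algebra with $\bar B$ in degrees $\ge q$. Let $A=B\amalg T(x)$, where $|x|<q\rho$ and $dx\in B$ is primitive. Let $\psi$ be a diagonal on $A$ extending that of $B$, with $\bar\psi x=\Phi\in\bar B\otimes\bar B$. Suppose that*
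$$(\bar\psi\otimes I-I\otimes\bar\psi)\Phi=df,\qquad(\tau-I)\Phi=dg$$
*for some $f\in B^{\otimes3}$ and $g\in B^{\otimes2}$. Let $\psi_0$ be the extension of the diagonal of $B$ that makes $x$ primitive.*

*Then there is a chain algebra automorphism $\varphi$ of $A$, fixing $B$ and with $\varphi x-x\in B$, such that $(\varphi\otimes\varphi)\psi\simeq\psi_0\varphi$ by a homotopy vanishing on $B$.*

*Proof.* In the notation of Section 2,
$$(\alpha-\beta)x=(I\otimes I\otimes\psi)df,\qquad(\gamma-\beta)x=1\otimes df,\qquad(\sigma\gamma-\gamma)x=1\otimes dg\otimes1.$$
Hence $M\Phi=(\sigma-I)\alpha x=dz$ for some $z\in B^{\otimes4}$. Also $d\Phi=\bar\psi\,dx=0$, so $b=s_B\Phi$ is a cycle. Put $\varphi x=x+b$. By Lemma 3,
$$(\varphi\otimes\varphi)\psi x-\psi_0\varphi x=\Phi-\bar\psi b=d(s_{B\otimes B}z).$$
The required homotopy is zero on $B$, sends $x$ to $s_{B\otimes B}z$, and is extended by the product rule. ∎

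**Remark.** Corollary 5 cannot simply be applied one generator at a time to prove Theorem 1, because the homotopies of a Hah need not vanish on the part already made strict.

For example, let $A=T(a,b,c,x)$ with generators of degrees $2,2,3,4$. Let $a,b,c$ be primitive cycles, and set $dx=c$ and $\bar\psi x=a\otimes b$. The homotopy with $Hc=a\otimes b$ and $Ha=Hb=Hx=0$ makes all four generators primitive, so $A$ is a Hah. But $B=T(a,b,c)$ has zero differential, so $(\tau-I)\bar\psi x$ is not a boundary in $B\otimes B$.

This situation is not addressed in the deduction of Anick's theorem in [S]. In our proof it appears as the term $hdv$ in (6), and it is handled by (7).

### 5.2. Homotopy counits

Anick assumes only that there are homotopies $H_1:(I\otimes\varepsilon)\psi\simeq I$ and $H_2:(\varepsilon\otimes I)\psi\simeq I$, and then reduces to a strict counit [A, Lemma 5.4]. For completeness, here is such a reduction.

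Use (H1) to construct $H:\psi\simeq\psi'$ with $Hv=H_1v\otimes1+1\otimes H_2v$ for $v\in V$. The homotopies $(I\otimes\varepsilon)H$ and $H_1$ start at the same map and agree on $V$. By uniqueness in (H1), $(I\otimes\varepsilon)\psi'=I$. Likewise $(\varepsilon\otimes I)\psi'=I$. So Theorem 1 also holds with a homotopy counit.

### 5.3. The case $\rho=\infty$

There may now be infinitely many steps, so we must make the homotopies converge. We use the following refinement of (H2), also proved in the appendix.

- **(H3)** Let $F:f_0\simeq f_1$ and $G:f_1\simeq f_2$ be homotopies on $TV$. If one of them vanishes on $V_{<m}$, there is a homotopy $f_0\simeq f_2$ equal to $F+G$ on $V_{\le m}$. If $F$ vanishes on $V_{<m}$, there is a homotopy $f_1\simeq f_0$ equal to $-F$ on $V_{\le m}$.

**A different choice of $P$.** In Step 2 of Proposition 4, take instead
$$P=J\otimes J-\bar\psi s_A.$$
This is a chain map $D\to\bar A\otimes\bar A$, and by (S3) it commutes with $[\psi a,-]$ for primitive $a$. Lemma 3 says that $P=s_DM$ on $\bar B\otimes\bar B$. By (3) and (4), $P$ therefore fixes $\bar\psi v$ for $v\in V_{\le n}$. These are the only properties of $P$ used in the proof, so the proof remains valid.

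In addition, $P\bar\psi=s_D\kappa=0$ on $\bar B$. Since $P(J\otimes J)=P$, it follows that $P^2=P$ on $B\otimes B$.

**The choice of $F$.** We claim that at stage $n$ we can choose $F$ so that $h=Ps_DF$ vanishes on $V_{<n-1}$. This is vacuous for $n=q$. Assume it at stage $n$, and put $\alpha'=(\psi'\otimes\psi')\psi'$. The three homotopies
$$(\psi\otimes\psi)H,\qquad(H\otimes\psi)\psi',\qquad(\psi'\otimes H)\psi'$$
lead successively from $\alpha$ to $\alpha'$. Their values on $v\in V_{<n}$ are $(\psi\otimes\psi)hv$, $hv\otimes1_D$ and $1_D\otimes hv$. In particular they vanish on $V_{<n-1}$.

By (H3) they compose to a homotopy $K:\alpha\simeq\alpha'$ that vanishes on $V_{<n-1}$ and satisfies $(\sigma-I)Kv=Mhv$ for $v\in V_{<n}$. Compose the reverse of $\sigma K$, then $F$, then $K$. By (H3) again, this gives $F':\sigma\alpha'\simeq\alpha'$ with
$$F'v=Fv-Mhv\qquad(v\in V_{<n}).$$

These elements have degree at most $n$. In such degrees $\bar D\otimes\bar D$ lies in $B^{\otimes4}$. So in those degrees $s_D$ takes values in $B\otimes B$, and $Ps_D$ depends only on $\psi|_B=\psi'|_B$. The map $h'$ formed from $\psi'$ and $F'$ therefore satisfies
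$$h'v=hv-Ps_DMhv=hv-P^2hv=0\qquad(v\in V_{<n}),$$
because $hv\in P(B\otimes B)$. This proves the claim at stage $n+1$.

**Passing to the limit.** Stage $n$ changes only the generators of degree $n$, and its homotopy vanishes on $T(V_{<n-1})$. By (H3), the successive composite homotopies starting at $\psi$ can be chosen to be eventually constant in each degree, as are the generators and the diagonals. In the limit we obtain $A=TW$ with $dW\subset\mathbb L(W)$ and a homotopy $\psi\simeq\Delta_W$. This proves Theorem 1 for $\rho=\infty$. ∎

## Appendix. The standard facts about homotopies

**Proof of (H1).** Suppose that $g$ and $H$ have been constructed on $T(V_{<m})$. For $v\in V_m$ we are forced to put $Hv=hv$ and $gv=fv-dhv-Hdv$. Then
$$dgv=fdv-dHdv=fdv-(f-g)dv=gdv.$$
Extend $g$ multiplicatively and $H$ by the product rule. Both $dH+Hd$ and $f-g$ satisfy $\delta(ab)=\delta(a)g(b)+f(a)\delta(b)$. They agree on generators, so they are equal on $T(V_{\le m})$. ∎

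**Proof of (H2) and (H3).** Let $F:f_0\simeq f_1$ and $G:f_1\simeq f_2$. Define a map $Q$ of degree $2$ on words in $V$ as a sum over all pairs of positions $i<j$. For each pair, apply $F$ to the $i$th letter and $G$ to the $j$th, apply $f_0,f_1,f_2$ respectively to the letters before, between and after these two, and multiply, with Koszul signs. Then $Q$ vanishes on $R\oplus V$, and
$$Q\mu=\mu(Q\otimes f_2+F\otimes G+f_0\otimes Q).$$
So $Q'=dQ-Qd$ satisfies
$$Q'\mu=\mu\bigl(Q'\otimes f_2+(f_0-f_1)\otimes G-F\otimes(f_1-f_2)+f_0\otimes Q'\bigr).$$
Add the product rules for $F$ and $G$. For $K=F+G+Q'$ this gives $K\mu=\mu(K\otimes f_2+f_0\otimes K)$. Also $dK+Kd=f_0-f_2$. Thus $K:f_0\simeq f_2$, and
$$Kv=Fv+Gv-Qdv\qquad(v\in V).$$

To reverse $F$, construct $G$ starting at $f_1$ by the recursion in (H1), choosing $Gv=Qdv-Fv$. This is legitimate because $Qdv$ involves only generators of lower degree. Then $K$ vanishes on $V$, so $K=0$ and $f_2=f_0$. The zero homotopy gives reflexivity, and (H2) follows.

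If $F$ or $G$ vanishes on $V_{<m}$, then $Qdv=0$ for $v\in V_{\le m}$. The two constructions then give (H3). ∎

## References

[A] D. J. Anick, *Hopf algebras up to homotopy*, J. Amer. Math. Soc. **2** (1989), 417–453.

[ABT] M. Aguiar, N. Bergeron and N. Thiem, *Hopf monoids from class functions on unitriangular matrices*, arXiv:1203.1572.

[CPRW] R. Campos, D. Petersen, D. Robert-Nicoud and F. Wierstra, *Lie, associative and commutative quasi-isomorphism*, arXiv:1904.03585.

[M] M. Majewski, *Rational homotopical models and uniqueness*, Mem. Amer. Math. Soc. **143** (2000), no. 682.

[P] F. Patras, *La décomposition en poids des algèbres de Hopf*, Ann. Inst. Fourier **43** (1993), 1067–1087.

[R] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.

[S] J. Scott, *Hopf algebras up to homotopy and the Bockstein spectral sequence*, Algebr. Geom. Topol. **5** (2005), 119–128; arXiv:math/0412207.
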